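# Asymptotic analysis of elliptic localized solutions of arbitrary order for the Fokas–Lenells equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time behavior, uniformly in space, of the Darboux–Bäcklund solutions of the Fokas–Lenells equation on elliptic backgrounds. The spectral points lie off the Floquet spectrum of the background. They may have arbitrary multiplicities and coinciding velocities and, under a summability condition, may be infinite in number. The solution resolves into localized waves on trajectories $vt+a\log|t|+b\log\log|t|$, with explicit shifts. All these waves are of first order, with one exception: at a critical point of the phase, a multiplicity $m\equiv2\pmod 4$ leaves one second-order wave that never splits. An explicit family of backgrounds realizes this exception.

## 1. Introduction

The nonlinear Schrödinger (NLS) equation neglects effects that become important for short optical pulses. An integrable model that retains some of them is the Fokas–Lenells (FL) equation [1, 2],
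$$u_{xt}+u-\mathrm i|u|^2u_x=0. \tag{1.1}$$
Its finite-gap solutions were obtained in [3], and localized waves on theta-function backgrounds in [4].

Multi-breathers on elliptic backgrounds and their asymptotics have been studied for the NLS [5], modified Korteweg–de Vries [6] and derivative NLS [7] equations; see [8] for a recent construction by KP–Toda reductions. The work closest to ours is that of Feng, Tang and Yu [9]. For (1.1), they took finitely many simple spectral points with pairwise distinct velocities and computed the limits of the solution along and between the propagation lines. They left higher-order solutions as an open problem.

On the zero background, a pole of order $m$ produces $m$ solitons that separate logarithmically. For the NLS equation this goes back to Zakharov and Shabat [10] and Olmedilla [11], and the general case is due to Schiebold [12]; see also [13]. Limits of infinitely many solitons on the zero background were studied in [14, 15].

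This paper removes the three restrictions of [9]: simple poles, distinct velocities and finite $N$. The results are as follows.

- Theorem 2 gives a resolution formula, uniform in $x\in\mathbb R$, on any background whose Lax pair has Floquet solutions. If the phase is stationary to order $k$ along the propagation line, a pole of order $m$ breaks up on the scales $\log|t|$ and $\log\log|t|$. It leaves a central wave of order $\operatorname{dist}(m,2k\mathbb Z)$. The classical logarithmic law is the case $k=1$.
- Theorem 3 lists all possibilities on elliptic backgrounds, where $k\le2$. The solution resolves into first-order waves and their bound states if and only if no point with $k=2$ has multiplicity $m\equiv2\pmod4$.
- Theorem 4 shows that $k=2$ occurs, and produces a localized double-pole wave whose modulus is time-periodic in a moving frame.

To our knowledge these statements are new. As in [9], they concern exact solutions without radiation. Spectral points on the Floquet spectrum, which include those generating rogue waves, are not treated.

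We describe Darboux data by lattices, as in loop group theory [16, 17], and use the standard realization formula for rational matrices [18]. Related Darboux transformations for (1.1) appear in [19, 20]. Phase shifts on finite-gap backgrounds were computed for the Toda hierarchy in [21]. The main step here is to reduce the asymptotics to a local problem at each spectral point, which Padé approximants of the exponential then solve.

Section 2 treats the backgrounds and their critical points, and Section 3 constructs the solutions. Section 4 contains the asymptotic analysis. Section 5 gives examples, and Section 6 concludes. The appendix records the facts on Padé approximants that we use.

## 2. The elliptic function solutions and their Lax pair

Equation (1.1) is the compatibility condition of $\Psi_x=U\Psi$, $\Psi_t=V\Psi$, where
$$U=-\mathrm i\sigma_3\lambda^{-2}+Q_x\lambda^{-1},\qquad V=-\tfrac{\mathrm i}4\sigma_3\lambda^2+\tfrac{\mathrm i}2\sigma_3Q\lambda+\tfrac{\mathrm i}2|u|^2\sigma_3,\qquad Q=\begin{pmatrix}0&u\\-u^*&0\end{pmatrix}.$$
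Both matrices have the symmetries $U(\lambda^*)^\dagger=-U(\lambda)$ and $U(-\lambda)=\sigma_3U(\lambda)\sigma_3$. We therefore take spectral points in the open first quadrant $\mathbb K$. Throughout, $\zeta=\lambda^2$.

**Definition 2.1.** Let $u$ be a smooth solution of (1.1) on $\mathbb R^2$. A point $\lambda_0\in\mathbb K$ is *hyperbolic* if, on a disc about $\lambda_0$, the Lax pair has a fundamental matrix
$$\Phi=W(x,t;\lambda)\,e^{-\tau\sigma_3/2},\qquad \tau=\beta(\lambda)x+\omega(\lambda)t, \tag{2.1}$$
with the following properties:

- $W,\beta,\omega$ are holomorphic in $\lambda$, and $W^{\pm1}$ are bounded uniformly in $(x,t,\lambda)$;
- the functions $\beta',\omega'$ are linearly independent over $\mathbb R$;
- $\kappa:=\operatorname{Re}\beta(\lambda_0)>0$.

At such a point we put
$$v=-\frac{\operatorname{Re}\omega(\lambda_0)}{\kappa},\qquad g=(v\beta+\omega)-(v\beta+\omega)(\lambda_0),\qquad f=\beta-\beta(\lambda_0). \tag{2.2}$$
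Let $k$ and $k'$ be the orders of vanishing of $g$ and $f$ at $\lambda_0$. The point is *critical* if $k\ge2$.

### 2.1. The fundamental solution matrix

Consider a smooth solution
$$u=e^{\mathrm i(\vartheta\xi-s_1t/4)}\varphi(\xi),\qquad \xi=x-\tfrac{s_0}4t,\qquad\varphi(\xi+\ell)=\varphi(\xi),$$
with real $\vartheta$, $s_1$ and $s_0\neq0$. Following [9], set
$$L=s_0U+4V+\tfrac{\mathrm i}2s_1\sigma_3=\begin{pmatrix}-\mathrm iL_{11}&s_0u_x\lambda^{-1}+2\mathrm i\lambda u\\-s_0u_x^*\lambda^{-1}+2\mathrm i\lambda u^*&\mathrm iL_{11}\end{pmatrix}, \tag{2.3}$$
where $L_{11}=\zeta-2|u|^2-s_1/2+s_0/\zeta$. The substitution $\Psi=R\tilde\Psi$ with $R=e^{\mathrm i(\vartheta\xi-s_1t/4)\sigma_3/2}$ gives, in the variables $(\xi,t)$,
$$\tilde\Psi_\xi=\tilde U\tilde\Psi,\qquad \tilde\Psi_t=\tfrac14\tilde L\tilde\Psi,\qquad \tilde U=R^{-1}UR-\tfrac{\mathrm i}2\vartheta\sigma_3,\quad\tilde L=R^{-1}LR .$$
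These coefficients are traceless, $\ell$-periodic in $\xi$ and independent of $t$. Compatibility gives $\tilde L_\xi=[\tilde U,\tilde L]$, so
$$\det L=P(\zeta)=\zeta^2-s_1\zeta+s_2-s_3\zeta^{-1}+s_0^2\zeta^{-2}$$
has constant coefficients.

We call $u$ an *elliptic background* if the four zeros of $P$, the branch points, are simple. Since $L$ is skew-Hermitian for real $\lambda$, the coefficients of $P$ are real and $P>0$ on $(0,\infty)$. Types A, C and B of [9] have respectively zero, one and two branch points in the upper half-plane. Let $\Gamma$ be the compact curve $y^2=P(\zeta)$.

**Proposition 2.1.** *Near any $\lambda\ne0$ with $P(\lambda^2)\neq0$, and for either branch of $y$, there is a fundamental matrix (2.1) with $W^{\pm1}$ bounded and*
$$L\Phi=\mathrm iy\,\Phi\sigma_3,\qquad \tau=-2p\,\xi-\tfrac{\mathrm i}2yt,\qquad dp=\frac{c_2\zeta^2+c_1\zeta+s_0}{\mathrm i\zeta^3y}\,d\zeta, \tag{2.4}$$
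*where $c_1,c_2\in\mathbb R$. The function $\operatorname{Re}p$ is single-valued and harmonic on $\Gamma$ away from $\zeta=0,\infty$, and is odd under $y\mapsto-y$.*

*Proof.* The eigenlines of $\tilde L$ for $\pm\mathrm iy$ are periodic and invariant under the $\xi$-flow. They therefore contain solutions $w_\pm(\xi)e^{\pm(p\xi+\mathrm iyt/4)}$, with $w_\pm$ periodic in $\xi$ and holomorphic in $\lambda$. Put $\tilde W=(w_+,w_-)$ and $W=R\tilde W$. Periodicity gives the bounds.

The multiplier $e^{p\ell}$ is an eigenvalue of the monodromy matrix, which has determinant one. It is even in $\lambda$ and bounded near the branch points. Hence it is a nonvanishing holomorphic function on $\Gamma$ away from $\zeta=0,\infty$, and $y\mapsto-y$ inverts it. This proves the last assertion.

Differentiating $\tilde W_\xi=\tilde U\tilde W-p\tilde W\sigma_3$ in $\lambda$ yields
$$(\tilde W^{-1}\tilde W_\lambda)_\xi=\tilde W^{-1}\tilde U_\lambda\tilde W-p_\lambda\sigma_3+p[\sigma_3,\tilde W^{-1}\tilde W_\lambda].$$
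Multiply by $\sigma_3$, take the trace and average over a period. Then $2\mathrm iy\,p_\lambda$ is the mean of
$$\operatorname{tr}(LU_\lambda)=\big(4L_{11}+2s_0|u_x|^2\big)\lambda^{-3}+4\operatorname{Im}(u^*u_x)\lambda^{-1},$$
which gives the formula for $dp$. ∎

Over $\zeta=\infty$ the differential $dy$ has poles and $dp$ does not, so the two are linearly independent. Thus every $\lambda_0\in\mathbb K$ outside the Floquet spectrum $\{\operatorname{Re}p=0\}$ is hyperbolic, with the branch of $y$ for which $\operatorname{Re}p<0$. On elliptic backgrounds we always use these points and this $\Phi$. The velocity is
$$v=\frac{s_0}4+\frac{\operatorname{Im}y}{4\operatorname{Re}p}. \tag{2.5}$$

### 2.2. The critical points

**Proposition 2.2.** *If an elliptic background has a critical point, then it is of Type B, and $k=2$, $k'=1$ at that point.*

*Proof.* For real $c$ let $\psi_c=cp+\mathrm iy/4$. Then
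$$d\psi_c=\frac{N_c(\zeta)}{\mathrm i\zeta^3y}\,d\zeta,\qquad N_c=c(c_2\zeta^2+c_1\zeta+s_0)-\tfrac18\zeta^3P'(\zeta).$$
Over $\zeta=0,\infty$ this differential has at most double poles, with imaginary residues. The residues vanish because $\operatorname{Re}\psi_c$ is single-valued. So $\psi_c$ has at most simple poles.

For $\zeta>0$ the monodromy is unitary and $y$ is real, so $\operatorname{Re}\psi_c=0$. By reflection, $\operatorname{Re}\psi_c$ vanishes on the real axis on both sides of $0$ and $\infty$. Near a pole it vanishes nowhere else. The function $|\operatorname{Re}\psi_c|$ descends to the $\zeta$-sphere. It is subharmonic off the poles, invariant under conjugation, and zero at the branch points.

*The bound on $k$.* Let $\zeta_0=\lambda_0^2$ and $c=v-s_0/4$, so that $v\beta+\omega=-2\psi_c$. The zero set of $|\operatorname{Re}\psi_c|$, with the poles adjoined, is a finite graph $Z$. In the upper half-plane its only possible free ends are branch points, and $2k$ arms leave $\zeta_0$. No arc of $Z$ in the open upper half-plane ends at a pole. By the maximum principle, $Z$ contains no simple closed curve that lies in the open upper half-plane except for at most one point.

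The arms therefore extend to $2k$ arcs, disjoint except at $\zeta_0$, each ending at a branch point or on the real axis. Suppose three of them end on the real axis. With their mirror images they cut the sphere into three Jordan domains. One of these has no pole in its closure, which contradicts the maximum principle. Hence at least $2k-2$ branch points lie in the upper half-plane. So $k\ge2$ forces Type B and $k=2$.

*The value of $k'$.* Suppose also that $k'\ge2$. Then $dp$ and $dy$ both vanish at $\zeta_0$. Put
$$r=|\zeta_0|,\qquad w=\zeta+r^2/\zeta,\qquad w_0=2\operatorname{Re}\zeta_0,\qquad \Pi=(\zeta-\zeta_0)(\zeta-\zeta_0^*)=\zeta(w-w_0).$$
Then $c_2\zeta^2+c_1\zeta+s_0=s_0r^{-2}\Pi$, and $\Pi$ divides every $N_c$.

For $c=-s_0/4$ we have $N_c(0)=0$. As there is no residue, $\zeta^2$ divides $N_c$, so $N_c=-\zeta^2\Pi/4$. Consequently $\zeta^3P'=2(\zeta^2-s_0^2r^{-2})\Pi$. The left side has no $\zeta^2$ term, so $r^4=s_0^2$. Integration gives $P=(w-w_0)^2+P_0$ with real $P_0\neq0$.

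On the part of the semicircle $\zeta=re^{\mathrm i\theta}$ where $P>0$, we have $w=2r\cos\theta$ and
$$d\operatorname{Re}p=\pm\frac{s_0}{r^3}\,I(\theta)\,d\theta,\qquad I(\theta)=\frac{(w-w_0)\cos\theta}{\sqrt{(w-w_0)^2+P_0}} .$$
In Type B, $dp$ is imaginary along the whole real axis. So $\operatorname{Re}p$ vanishes at $\zeta=\pm r$, as well as at the branch points.

If $P_0>0$, then $I$ is $\cos\theta$ times a strictly increasing function of $\cos\theta$. Thus $\int_0^\pi I\,d\theta>0$, a contradiction.

If $P_0<0$, the numbers $w_0\pm\sqrt{-P_0}$ lie in $(-2r,2r)$, because $P$ has no real zero. For $w_0\ge0$, integrate from $w=2r$ to $w_0+\sqrt{-P_0}$. For $w_0<0$, integrate from $w_0-\sqrt{-P_0}$ to $-2r$. In either case $I>0$ on the arc, again a contradiction. ∎

## 3. The elliptic localized solutions of arbitrary order

Let $\lambda_1,\dots,\lambda_N\in\mathbb K$ be distinct. At $\lambda_j$, write $\mathcal O$ for the ring of holomorphic germs and $\varepsilon=\lambda-\lambda_j$. A *lattice* is a module $Z\mathcal O^2$, where $Z$ is an invertible meromorphic $2\times2$ germ. The *index* of $\Lambda'\subset\Lambda$ is $\dim\Lambda/\Lambda'$.

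If $\Lambda\supset\mathcal O^2$ with index $m$, then $\Lambda/\mathcal O^2$ is an $m$-dimensional subspace of $\varepsilon^{-m}\mathcal O^2/\mathcal O^2\cong\mathbb C^{2m}$. For two such lattices, $\operatorname{dist}_m$ denotes the norm of the difference of the orthogonal projections onto these subspaces. We use two elementary facts.

- **(D1)** A holomorphic invertible germ $Z$ acts linearly on $\mathbb C^{2m}$. It changes $\operatorname{dist}_m$ by a factor bounded polynomially in the $(m-1)$-jets of $Z^{\pm1}$.
- **(D2)** For $a,b\ge0$, the map $\operatorname{diag}(\varepsilon^{-a},\varepsilon^{-b})$ is an isometry from $\operatorname{dist}_d$ to $\operatorname{dist}_{a+b+d}$. Indeed, it shifts coordinates and adds a fixed coordinate subspace.

### 3.1. The Darboux–Bäcklund transformation

**Proposition 3.1.** *For each family $\Lambda=(\Lambda_j)$ of lattices there is a unique rational matrix $T=T_\Lambda$, holomorphic and invertible outside $\{\pm\lambda_j,\pm\lambda_j^*\}$, such that*
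$$T(\infty)=I,\qquad T(\lambda)T(\lambda^*)^\dagger=I,\qquad T(-\lambda)=\sigma_3T(\lambda)\sigma_3,\qquad T\Lambda_j=\mathcal O^2. \tag{3.1}$$
*The number $q(\Lambda)=\lim_{\lambda\to\infty}\lambda T_{12}(\lambda)$ has the following properties.*

*(a) It is unchanged when any $\Lambda_j$ is multiplied by a nonzero scalar meromorphic germ.*

*(b) For any two families, $q(\Lambda)=q(\Lambda')+q(T_{\Lambda'}\Lambda)$. If $\Lambda'_j\subset\Lambda_j$ with index $n_j$, then $|q(\Lambda)-q(\Lambda')|\le2\sum n_j\operatorname{Im}\lambda_j$.*

*(c) On families with $\Lambda_j\supset\mathcal O^2$ of fixed indices $m_j$, it is Lipschitz for $\sum_j\operatorname{dist}_{m_j}$.*

*Proof.* The quotient of two solutions of (3.1) is regular at $\lambda_j$, and by symmetry everywhere. Liouville's theorem gives uniqueness. The scalar factors
$$b_j=\frac{\lambda^2-\lambda_j^2}{\lambda^2-\lambda_j^{*2}}=1+O(\lambda^{-2})$$
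give (a) and reduce existence to the case $\Lambda_j\supset\mathcal O^2$.

Represent a basis of $\bigoplus\Lambda_j/\mathcal O^2$ by principal parts. These are the columns of $C(\lambda-A)^{-1}$, where $A$ is the matrix of multiplication by $\lambda$ and $C$ is a constant matrix with two rows $C_1,C_2$. Since the spectrum of $A$ lies in $\mathbb K$, we may define
$$S=\int_0^\infty e^{-\mathrm iA^\dagger s}C^\dagger Ce^{\mathrm iAs}\,ds,\qquad H=\int_0^\infty e^{-A^\dagger s}C^\dagger\sigma_3Ce^{-As}\,ds .$$
Independence of the columns gives $S>0$, and $H$ is Hermitian. So $H\pm\mathrm iS$ are invertible. Put
$$\mathbf C=(C,\sigma_3C),\qquad\mathbf A=\operatorname{diag}(A,-A),\qquad\mathbf G=\begin{pmatrix}-\mathrm iS&-H\\H&\mathrm iS\end{pmatrix}.$$
Then $\mathbf G$ is invertible and skew-Hermitian, and $\mathbf G\mathbf A-\mathbf A^\dagger\mathbf G=\mathbf C^\dagger\mathbf C$. Hence
$$T=I-\mathbf C\mathbf G^{-1}(\lambda-\mathbf A^\dagger)^{-1}\mathbf C^\dagger$$
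satisfies
$$T\,\mathbf C(\lambda-\mathbf A)^{-1}=\mathbf C\mathbf G^{-1}(\lambda-\mathbf A^\dagger)^{-1}\mathbf G,\qquad T^{-1}=I+\mathbf C(\lambda-\mathbf A)^{-1}\mathbf G^{-1}\mathbf C^\dagger=T(\lambda^*)^\dagger .$$
The first identity gives $T\Lambda_j\subset\mathcal O^2$, and the second gives the reverse inclusion. Exchanging the two blocks gives the parity condition. Moreover,
$$q=2C_1(H+\mathrm iS)^{-1}C_2^\dagger. \tag{3.2}$$

Uniqueness gives $T_\Lambda=T_{T_{\Lambda'}\Lambda}T_{\Lambda'}$, and hence the additivity in (b). An inclusion of lattices can be refined into steps of index one. For one step at $\lambda_j$, take $C$ to be a unit vector. Then $S=1/(2\operatorname{Im}\lambda_j)$, so
$$|q|\le2\operatorname{Im}\lambda_j,\qquad\|T(\lambda)-I\|\le\frac{4\operatorname{Im}\lambda_j}{\min|\lambda\pm\lambda_j^*|}. \tag{3.3}$$
This proves (b).

For (c), use orthonormal bases. The pair $(C,A)$ is a polynomial function of the basis matrix and its adjoint, and it ranges over a compact set. Expression (3.2) is smooth in a neighborhood of that set. Since nearby subspaces have comparably near orthonormal bases, (c) follows. ∎

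**Proposition 3.2.** *Let $u$ be a smooth solution of (1.1), let $\Phi_j$ be fundamental matrices holomorphic near $\lambda_j$, and let $M_j$ be constant lattices. Then $\hat u=u+q\big((\Phi_jM_j)_j\big)$ is a smooth solution on $\mathbb R^2$.*

*Proof.* The formulas above show that $T$ is smooth in $(x,t)$. Put $\hat U=T_xT^{-1}+TUT^{-1}$ and $\hat V=T_tT^{-1}+TVT^{-1}$. If $M_j=Z_j\mathcal O^2$, then $T\Phi_jZ_j$ is holomorphic and invertible at $\lambda_j$. So $\hat U,\hat V$ are regular there, and by symmetry on $\mathbb C\setminus\{0\}$.

By (3.1), $T(0)$ is diagonal and $T=I+(\hat Q-Q)\lambda^{-1}+O(\lambda^{-2})$. Expanding at $0$ and $\infty$ gives
$$\hat U=-\mathrm i\sigma_3\lambda^{-2}+\hat Q_x\lambda^{-1},\qquad\hat V=-\tfrac{\mathrm i}4\sigma_3\lambda^2+\tfrac{\mathrm i}2\sigma_3\hat Q\lambda+a\sigma_3$$
for some scalar $a(x,t)$. Now $\operatorname{tr}\hat V^2=\operatorname{tr}V^2+O(\lambda)$ at infinity, and $\operatorname{tr}V^2$ has no $\lambda^2$ term. This forces $a=\mathrm i|\hat u|^2/2$. Gauge transformations preserve zero curvature, so $\hat u$ solves (1.1). ∎

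From now on all $\lambda_j$ are hyperbolic, and the objects of Definition 2.1 carry the subscript $j$. For a nonzero meromorphic germ $F$ and an integer $d\ge0$, define
$$\langle F\rangle_d=\operatorname{diag}(1,F)\big(\mathcal O^2+\varepsilon^{-d}\mathcal O\,(1,1)^{\mathsf T}\big).$$
This lattice is unchanged when $F$ is multiplied by a unit congruent to $1$ modulo $\varepsilon^d$. In particular, $\langle F\rangle_0$ depends only on $\operatorname{ord}F$. We write
$$u[\langle F_j\rangle_{d_j}]:=u+q\big((\Phi_j\langle F_j\rangle_{d_j})_j\big)=u+q\big((W_j\langle F_je^{\tau_j}\rangle_{d_j})_j\big). \tag{3.4}$$

Call $\langle F\rangle_d$ *$m$-admissible* if $\operatorname{ord}F=a-b$ for integers $a,b\ge0$ with $a+b+d=m$. We then identify it with its scalar multiple
$$\varepsilon^{-a}\langle F\rangle_d=\big(\varepsilon^{-a}\mathcal O\oplus\varepsilon^{-b}\mathcal O\big)+\varepsilon^{-a-d}\mathcal O\,(1,F)^{\mathsf T}, \tag{3.5}$$
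which contains $\mathcal O^2$ with index $m$.

The *localized solution with multiplicities $m_j\ge1$* is
$$u_N=u[\langle\alpha_j\rangle_{m_j}],\qquad \alpha_j\in\mathcal O,\quad\alpha_j(\lambda_j)\neq0. \tag{3.6}$$
Its Darboux matrix annihilates $\Phi_j(1,\alpha_j)^{\mathsf T}$ to order $m_j$ at $\lambda_j$. When all $m_j=1$, formula (3.2) is the $N$-fold transformation used in [9].

We also allow $N=\infty$, under the assumptions
$$\sum_jm_j\operatorname{Im}\lambda_j<\infty,\qquad0<\inf_j|\lambda_j|\le\sup_j|\lambda_j|<\infty. \tag{3.7}$$

**Proposition 3.3.** *Assume (3.7), and let the $j$th lattice be $m_j$-admissible. The truncations of (3.4) to $j\le J$ converge to a smooth solution, again denoted by (3.4). The truncation error is at most $2\sum_{j>J}m_j\operatorname{Im}\lambda_j$ on $\mathbb R^2$.*

*Proof.* The bound is Proposition 3.1(b). By (3.3), the matrices $T^{\pm1}$ converge on a small and a large circle about $\lambda=0$, uniformly in $(x,t)$. The matrix $\hat U$ is the principal part of $TUT^{-1}$ at $0$, and $\hat V$ is the polynomial part of $TVT^{-1}$ at $\infty$. Both are Cauchy integrals over these circles. The equations $T_x=\hat UT-TU$ and $T_t=\hat VT-TV$ then give, by induction, locally uniform convergence of all derivatives. ∎

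### 3.2. The shift of an elliptic background

Let $u$ be an elliptic background, and let $y_j$ be the branch of $y$ used in $\Phi_j$. Join $\zeta_j=\lambda_j^2$ to the positive axis by a simple arc in the upper half-plane that avoids the branch points and the other $\zeta_i$. If $N=\infty$, take its length to be $O(\operatorname{Im}\lambda_j)$.

Let $\gamma_j$ be this arc together with its mirror image, oriented from $\zeta_j^*$ to $\zeta_j$, and continue $y_j$ along it. Define
$$\Delta_j=\frac{\mathrm is_0}2\int_{\gamma_j}\frac{d\zeta}{\zeta y},\qquad\chi_j=\mathrm i\int_{\gamma_j}\frac{d\zeta}y,\qquad\Omega_j(\zeta)=\int_{\gamma_j}\frac{d\zeta'}{y(\zeta')(\zeta'-\zeta)}. \tag{3.8}$$
The numbers $\Delta_j,\chi_j$ are real. The germ $E_{ij}=\exp(y_j\Omega_i)$ at $\lambda_j$ is a unit if $i\ne j$, and has a simple zero if $i=j$.

**Theorem 1 (Shift formula).** *Let $e_j=\operatorname{ord}F_j$, $\Delta=\sum e_j\Delta_j$ and $\chi=\sum e_j\chi_j$. For finite $N$, or under the assumptions of Proposition 3.3,*
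$$u[\langle F_j\rangle_{d_j}](x,t)=e^{\mathrm i\chi}\,u\Big[\Big\langle F_j\prod_iE_{ij}^{-e_i}\Big\rangle_{d_j}\Big](x+\Delta,t). \tag{3.9}$$
*The germs on the right are units, so the indices with $d_j=0$ drop out there.*

*Proof.* Let $N$ be finite and $\Omega=\sum e_j\Omega_j$. Let $Y(x',x)$ be the transfer matrix of $\Psi_x=U\Psi$ at time $t$. For $\lambda^2$ off the arcs and $0\le s\le1$, set
$$G_s=e^{\mathrm is\chi\sigma_3/2}\,Y(x+s\Delta,x)\,e^{-\mathrm is\Omega L(x,t)/2}.$$
Since $L_x=[U,L]$,
$$\partial_sG_s=\big(\tfrac{\mathrm i}2\chi\sigma_3+\Delta U_s-\tfrac{\mathrm i}2\Omega L_s\big)G_s,\qquad G_0=I,$$
where $U_s,L_s$ are formed from $e^{\mathrm is\chi}u(x+s\Delta,t)$. We have $\Delta=\frac{\mathrm i}2s_0\Omega(0)$, and $\Omega=\mathrm i\chi\zeta^{-1}+O(\zeta^{-2})$ at infinity. By (2.3), the coefficient of this equation is holomorphic at $\lambda=0$ and vanishes at $\lambda=\infty$. Thus $G_1$ is holomorphic and invertible at both points, and $G_1(\infty)=I$.

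Put $T=G_1\prod b_j^{e_j/2}$, with the roots cut along $\gamma_j$ and equal to $1$ at infinity. Near any point of the arcs, Proposition 2.1 gives
$$T\Phi(x,t)=e^{\mathrm i\chi\sigma_3/2}\Phi(x+\Delta,t)\operatorname{diag}(D_+,D_-), \tag{3.10}$$
$$D_\pm=\exp\sum_i\frac{e_i}2\int_{\gamma_i}\Big(1\pm\frac{y(\zeta)}{y(\zeta')}\Big)\frac{d\zeta'}{\zeta'-\zeta}.$$
At $\zeta'=\zeta$, the $i$th term has residue $0$ or $e_i$. So $D_\pm$ continue holomorphically and without zeros across the arcs, and meromorphically at their ends. Hence $T$ is rational. It has the required parity and is unitary for real $\lambda$.

At $\lambda_j$, the germ $D_+$ has order $e_j$, the germ $D_-$ is a unit, and $D_-/D_+=\prod_iE_{ij}^{-e_i}$. Therefore $T$ is the Darboux matrix of the lattices $\varepsilon^{-e_j}\Phi_j\langle F_j\rangle_0$. By (3.10), it transforms $u$ into $e^{\mathrm i\chi}u(x+\Delta,t)$. Now (3.9) follows from (3.10), Proposition 3.1(a),(b), and the identity $q(e^{\mathrm i\chi\sigma_3/2}\Lambda)=e^{\mathrm i\chi}q(\Lambda)$.

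For $N=\infty$, the quantities $\Delta_i$, $\chi_i$, and $\Omega_i$ near a fixed $\zeta_j$, are $O(\operatorname{Im}\lambda_i)$. Since $|e_i|\le m_i$, all sums and products converge. The tail bound of Proposition 3.3 is independent of the germs, so we may pass to the limit. ∎

## 4. The asymptotic analysis of the localized solutions

### 4.1. The splitting of a multiple pole

For positive integers $m,k$, write $m=kn+\rho$ with $1\le\rho\le k$. For integers $|h|\le n$, define
$$d_{m,k}(h)=\begin{cases}\rho,&h\equiv n\pmod 2,\\k-\rho,&\text{otherwise},\end{cases}\qquad K_{m,k}(h)=(-1)^{\lfloor(n+h)/2\rfloor}\frac{\lfloor(n+h)/2\rfloor!}{\lfloor(n-h)/2\rfloor!}.$$
The function $d_{m,k}$ is even, and consecutive values add up to $k$. Hence
$$\sum_hd_{m,k}(h)=m,\qquad\sum_{i>h}d_{m,k}(i)-\sum_{i<h}d_{m,k}(i)=-kh,\qquad d_{m,k}(0)=\operatorname{dist}(m,2k\mathbb Z). \tag{4.1}$$

**Lemma 4.1.** *Fix $\kappa>0$ and germs $f,g$ vanishing at $\varepsilon=0$, with $\operatorname{ord}g=k$. Let $s\in\mathbb R$, $|c|=e^{\kappa s}$ and $|B|\ge2$. Let $h$ be an integer in $[-n,n]$ nearest to $\kappa s/\log|B|$. Then, uniformly in $s$ and $c$,*
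$$\operatorname{dist}_m\Big(\langle ce^{Bg+sf}\rangle_m,\ \big\langle K_{m,k}(h)(Bg)^{-h}ce^{sf}\big\rangle_{d_{m,k}(h)}\Big)=O(|B|^{-1/3}). \tag{4.2}$$
*If $m\le k$, the two lattices are equal.*

*Proof.* If $m\le k$, then $n=0$ and $e^{Bg}\equiv1$ modulo $\varepsilon^m$, which gives the last assertion. In general, the second lattice is $m$-admissible by (4.1).

*Step 1: the case $f=0$.* We prove the stronger bound $O(|B|^{-1/2})$. A fixed change of local coordinate alters distances by a bounded factor, so assume $g=\varepsilon^k$. Put $w=B\varepsilon^k$.

Sort the pole orders $1,\dots,m$ by their residue $i\in\{1,\dots,k\}$ modulo $k$. Class $i$ has $\nu=n+1$ elements if $i\le\rho$, and $\nu=n$ elements otherwise. The subspace $\langle ce^w\rangle_m/\mathcal O^2$ is an orthogonal sum over the classes. Up to a power of $\varepsilon$, each summand is
$$\{(\mathsf P,c\,\mathsf Q):\ \deg \mathsf P,\deg \mathsf Q<\nu,\ \ \mathsf Q\equiv e^w\mathsf P \bmod w^\nu\}.$$
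Its coordinates are $B^lp_l$ and $cB^lq_l$, where $p_l,q_l$ are the coefficients of $w^l$ in $\mathsf P,\mathsf Q$.

A Plücker coordinate that uses $r$ of the $q_l$ is a constant times $c^r$ times a power of $B$. The largest power comes only from the choice $p_r,\dots,p_{\nu-1},q_{\nu-r},\dots,q_{\nu-1}$. Call this coordinate direction $\mathbf e_r$. Its constant $\eta_r$ is nonzero by (A1). Up to a common factor, the Plücker vector is therefore
$$\sum_{r=0}^\nu c^rB^{r(\nu-r)}\big(\eta_r\mathbf e_r+O(|B|^{-1})\big). \tag{4.3}$$
The ratio of term $r$ to term $r-1$ has size comparable to $|c||B|^{\nu+1-2r}$. By the choice of $h$,
$$|B|^{h-1/2}\le|c|\le|B|^{h+1/2},$$
where the lower bound is omitted for $h=-n$ and the upper bound for $h=n$. In those two cases, the terms that the missing bound would control do not exist.

If $\nu\equiv h\pmod2$, the term $r=(\nu+h)/2$ exceeds the others by a factor of order at least $|B|^{1/2}$. The summand is then within $O(|B|^{-1/2})$ of the coordinate subspace $\mathbf e_r$.

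Otherwise put $r=(\nu+1+h)/2$. The $\mathbf e_{r-1}$ and $\mathbf e_r$ components of (4.3) give the whole vector up to a relative error $O(|B|^{-1})$. To identify them, choose as first basis vector the Padé pair (A2) of degrees $r-1$ and $\nu-r$. It vanishes on the $\nu-1$ coordinates common to $\mathbf e_{r-1}$ and $\mathbf e_r$. So the two components form the Plücker vector of the span of these common coordinates and
$$\Big(w^{r-1},\ c\,(-1)^{r-1}\frac{(r-1)!}{(\nu-r)!}\,w^{\nu-r}\Big)=w^{r-1}\big(1,\ cK_{m,k}(h)w^{-h}\big).$$

The second alternative holds for the classes $i\le\rho$ if $h\equiv n\pmod 2$, and for the classes $i>\rho$ otherwise. It thus holds for exactly $d=d_{m,k}(h)$ classes. Over all classes, the coordinate vectors fill the pole orders $1,\dots,a$ in the first component and $1,\dots,b$ in the second, where
$$a=\tfrac12(m-d-kh),\qquad b=\tfrac12(m-d+kh).$$
The remaining vectors are $\varepsilon^{-a-i}(1,cK_{m,k}(h)w^{-h})$ for $1\le i\le d$. By (3.5), together they span the second lattice of (4.2) modulo $\mathcal O^2$.

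*Step 2: general $f$.* If $\kappa|s|\le(n+1)\log|B|$, apply $\operatorname{diag}(1,e^{sf})$ to Step 1. By (D1), this costs only a power of $\log|B|$.

If $\kappa s\le-(n+1)\log|B|$, then $h=-n$. Modulo $\varepsilon^m$, the germ $e^{Bg}$ has degree at most $n$ in $B$. So both subspaces are graphs over the first component, of operators with norm
$$O\big(e^{-\kappa|s|}|B|^n(1+|s|)^m\big)=O(|B|^{-1/3}).$$
If $\kappa s\ge(n+1)\log|B|$, the same argument applies with the components exchanged. ∎

### 4.2. The uniform asymptotic formula

We attach *constituents* $\iota=(j,h,h')$ to each $\lambda_j$ by applying the splitting rule twice. Let $h$ run over the range belonging to $(m_j,k_j)$. Put $d=d_{m_j,k_j}(h)$ and $B_h=h\kappa_j^{-1}\log|t|$.

- If $h=0$ or $d=0$, take only $h'=0$, and set
$$d_\iota=d,\qquad F_\iota=\alpha_jK_{m_j,k_j}(h)\,(tg_j)^{-h}.$$
- Otherwise let $h'$ run over the range belonging to $(d,k_j')$, and set
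$$d_\iota=d_{d,k'_j}(h'),\qquad F_\iota=\alpha_jK_{m_j,k_j}(h)K_{d,k_j'}(h')\,(tg_j)^{-h}(B_hf_j)^{-h'}.$$

The constituent has *order* $d_\iota$ and *trajectory*
$$X_\iota(t)=v_jt+\frac{h\log|t|+h'\log\log|t|}{\kappa_j}. \tag{4.4}$$
Constituents of order zero contribute nothing. We keep them because they simplify the proof.

Fix the sign of $t$. The set $\mathcal X$ of distinct trajectories is totally ordered by their positions for large $|t|$. For $X\in\mathcal X$, let $e_j^X$ be the total order of the constituents of $\lambda_j$ to the right of $X$, minus the total order of those to its left.

If $\lambda_j$ has a constituent $\iota$ on $X$, put $(F_j^X,d_j^X)=(F_\iota,d_\iota)$. Otherwise put $(F_j^X,d_j^X)=(\varepsilon^{e_j^X},0)$. By (4.1), $\operatorname{ord}F_j^X=e_j^X$ in both cases, and the lattices below are $m_j$-admissible. Define
$$u_X=u\big[\langle F_j^X\rangle_{d_j^X}\big],\qquad u_X^{\pm}=u\big[\langle\varepsilon^{\,e_j^X\mp d_j^X}\rangle_0\big],\qquad u_{-\infty}=u\big[\langle\varepsilon^{m_j}\rangle_0\big].$$
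Thus $u_X$ is the wave on $X$, an exact solution evaluated at the time-dependent parameters $F_j^X$. The functions $u_X^-$ and $u_X^+$ are the backgrounds on its left and right.

**Theorem 2 (Uniform resolution).** *Let $u$ be a smooth solution of (1.1), and let the $\lambda_j$ be distinct hyperbolic points with arbitrary multiplicities and velocities. Let $N$ be finite, or let $N=\infty$ and assume (3.7). Then, as $t\to+\infty$ or $t\to-\infty$,*
$$\sup_{x\in\mathbb R}\Big|u_N-u_{-\infty}-\sum_{X\in\mathcal X}(u_X-u_X^-)\Big|\longrightarrow0, \tag{4.5}$$
*and the sum converges absolutely and uniformly.*

*For finite $N$ there is $\delta>0$ such that $u_X-u_X^\pm=O(e^{-\delta|x-X(t)|})$ for $\pm(x-X(t))\ge0$, and the left side of (4.5) is $O(\mathcal E(t))$, where*
$$\mathcal E(t)=\begin{cases}e^{-\delta|t|},&\text{if all constituents have }h=0,\\|t|^{-\delta},&\text{if some }h\ne0\text{ but all }h'=0,\\(\log|t|)^{-\delta},&\text{otherwise.}\end{cases}$$

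*Proof.* Let $N$ be finite in Steps 1–3.

*Step 1: one spectral point.* Drop the index $j$. Put $s=x-vt$ and $c=e^{\tau(\lambda_j)}$. By (2.2),
$$|c|=e^{\kappa s},\qquad e^\tau=c\,e^{tg+sf}.$$
Write $\Lambda(x)=\langle\alpha e^\tau\rangle_m$ and $\Lambda_\iota(x)=\langle F_\iota e^\tau\rangle_{d_\iota}$.

Lemma 4.1 with $B=t$ selects an integer $h$. Together with (D1), it shows that $\Lambda(x)$ is within $O(|t|^{-1/3})$ of
$$\big\langle \alpha K_{m,k}(h)g^{-h}\cdot ct^{-h}e^{B_hf+(s-B_h)f}\big\rangle_d .$$
Suppose $h\neq0$ and $d>0$. Since $|ct^{-h}|=e^{\kappa(s-B_h)}$, the lemma applies again, with $(m,g,B,s,c)$ replaced by $(d,f,B_h,s-B_h,ct^{-h})$. It selects $h'$, with error $O((\log|t|)^{-1/3})$. The fixed factor $\alpha K_{m,k}(h)g^{-h}$ is harmless by (D1) and (D2).

As $d_\iota\le k$, we may reinsert the factor $e^{tg}$. An application of the lemma with $n=0$ is exact. Hence the selected label $\iota(x)$ satisfies
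$$\operatorname{dist}_m\big(\Lambda(x),\Lambda_{\iota(x)}(x)\big)=O(\mathcal E(t))\qquad\text{uniformly in }x. \tag{4.6}$$
The label $\iota(x)$ is nondecreasing in $x$, in the lexicographic order of $(h,h')$.

*Step 2: the tails of a constituent.* Put $z=x-X_\iota$ and $e=\operatorname{ord}F_\iota$. If $h=0$, then $e^\tau\equiv ce^{zf}$ modulo $\varepsilon^{d_\iota}$. If $h\ne0$, then $d_\iota\le\min(k,k')$, so $e^\tau\equiv c$.

By (3.5), $\Lambda_\iota(x)/\mathcal O^2$ is therefore the sum of a fixed coordinate subspace and the graph of an operator $\mathsf M$ on $\mathbb C^{d_\iota}$, with
$$\|\mathsf M^{\pm1}\|=O\big(e^{\pm\kappa z}(1+|z|)^m\big).$$
It follows that
$$\operatorname{dist}_m\big(\Lambda_\iota(x),\langle\varepsilon^{\,e\mp d_\iota}\rangle_0\big)=O(e^{-\kappa|z|/2})\qquad\text{for }\pm z\ge0. \tag{4.7}$$

*Step 3: gluing.* By Proposition 3.1(c), (D1) and Cauchy's estimates for $W_j^{\pm1}$, the map $(\Lambda_j)\mapsto q((W_j\Lambda_j)_j)$ is Lipschitz uniformly in $(x,t)$. So (4.7) gives the stated tails of $u_X$.

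Let $D(t)$ be the least distance between distinct trajectories. If there is only one trajectory, the formula is exact. Otherwise, in the three cases defining $\mathcal E$, $D$ is bounded below by a positive multiple of $|t|$, $\log|t|$ and $\log\log|t|$ respectively. For small $\delta$, the error in (4.7) is thus $O(\mathcal E)$ when $|z|\ge D/3$.

For large $|t|$, the nearest-integer rule selects $\iota(x)=\iota$ whenever $|x-X_\iota|\le D/3$. Indeed, at each stage with $n\ge1$, the number being rounded is within $1/3+o(1)$ of $h$ or $h'$. By monotonicity, for every $x$, no trajectory of $\lambda_j$ lies strictly between $x$ and $X_{\iota(x)}$.

Estimates (4.6) and (4.7) now give two cases.

- If $|x-X(t)|\le D/3$ for some $X$, then $u_N=u_X+O(\mathcal E)$.
- Otherwise $u_N=u_X^++O(\mathcal E)$, where $X$ is the nearest trajectory to the left of $x$. If there is none, $u_N=u_{-\infty}+O(\mathcal E)$.

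For consecutive trajectories $X<X'$ we have $u_X^+=u_{X'}^-$, and the first trajectory has $u_X^-=u_{-\infty}$. By the tail estimates, $u_{-\infty}+\sum(u_X-u_X^-)$ telescopes to the same expressions, with error $O(\mathcal E)$. This proves the theorem for finite $N$.

*Step 4: $N=\infty$.* By (3.5), the $j$th lattices of $u_X$ and $u_X^-$ contain a common lattice with index $d_j^X$. Proposition 3.1(b) gives
$$|u_X-u_X^-|\le\mu_X:=4\sum_jd_j^X\operatorname{Im}\lambda_j,\qquad\sum_X\mu_X=4\sum_jm_j\operatorname{Im}\lambda_j<\infty.$$
The same bound holds after truncation to $j\le J$.

By Proposition 3.3, each truncated term converges as $J\to\infty$, uniformly in $x$ and $|t|\ge3$. By dominated convergence, so does the whole expression inside (4.5). Its truncation is exactly the corresponding expression for $u_J$, which tends to zero uniformly in $x$. Letting first $|t|\to\infty$ and then $J\to\infty$ completes the proof. ∎

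### 4.3. Reduction to first-order waves on elliptic backgrounds

**Theorem 3 (Classification).** *In Theorem 2, let $u$ be an elliptic background. Then $u_{-\infty}$ and all $u_X^\pm$ are translates of $u$ multiplied by constant phases, and*
$$u_X(x,t)=e^{\mathrm i\sum_ie_i^X\chi_i}\;u\big[\langle\alpha_j^X\rangle_{d_j^X}\big]\Big(x+\sum_ie_i^X\Delta_i,\ t\Big),\qquad\alpha_j^X=F_j^X\prod_iE_{ij}^{-e_i^X}. \tag{4.8}$$
*The constituents of positive order of a point of multiplicity $m$ are the same for both signs of $t$, and are as follows.*

1. *At a noncritical point there are $m$ first-order constituents, with $h=1-m,3-m,\dots,m-1$ and $h'=0$. This is the only case on backgrounds of Types A and C.*
2. *At a critical point with $m$ odd there are $m$ first-order constituents, with $h'=0$ and $h$ any integer with $|h|\le(m-1)/2$.*
3. *At a critical point with $m$ even, $h$ takes the values $1-\frac m2,3-\frac m2,\dots,\frac m2-1$. Each $h\ne0$ gives two first-order constituents, with $h'=\pm1$. The value $h=0$ occurs exactly when $m\equiv2\pmod4$, and gives one second-order constituent.*

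*In particular, all constituents of positive order are of first order if and only if no critical point has multiplicity congruent to $2$ modulo $4$.*

*Proof.* The first assertions are Theorem 1. By Proposition 2.2, either $k=1$ or $(k,k')=(2,1)$. In the three cases, $(n,\rho)$ equals $(m-1,1)$, $(\frac{m-1}2,1)$ and $(\frac m2-1,2)$. Finally, $d_{2,1}(\pm1)=1$ and $d_{2,1}(0)=0$. ∎

Constituents sharing a trajectory belong to different spectral points, and (4.8) is then their bound state. For finitely many simple points with distinct velocities, Theorems 2 and 3 give the decomposition of [9], with an exponential error that is uniform on the whole line.

**Remark 4.1.** The order of a wave can be read from the wave itself. Consider $u[\langle\alpha_j\rangle_{d_j}]$ with units $\alpha_j$. Near $\lambda_j$, the matrix $T$ is bounded by (3.3). So the two columns of $T\Phi_j$ are holomorphic solutions of the new spectral problem that decay at $+\infty$ and $-\infty$ respectively. Neither vanishes at $\lambda_j$, because $\langle\alpha_j\rangle_{d_j}$ contains neither $(\varepsilon^{-1},0)^{\mathsf T}$ nor $(0,\varepsilon^{-1})^{\mathsf T}$. Such solutions are unique up to units, and their Wronskian $\det T\det\Phi_j$ vanishes to order exactly $d_j$. Hence the second-order wave of Theorem 3 is neither a first-order wave nor a simple-pole bound state on a shifted copy of $u$.

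## 5. Dynamic behaviors of the higher-order solutions

### 5.1. One spectral point

Let $N=1$ and let $\lambda_1$ be noncritical. By (3.2), the first-order wave is
$$u[\langle\alpha\rangle_1]=u-\frac{(\lambda_1^2-\lambda_1^{*2})\,\phi_1\phi_2^*}{\lambda_1^*|\phi_1|^2+\lambda_1|\phi_2|^2},\qquad\begin{pmatrix}\phi_1\\\phi_2\end{pmatrix}=\Phi_1(x,t;\lambda_1)\begin{pmatrix}1\\\alpha\end{pmatrix}.$$
By (4.8), the solution of multiplicity $m$ resolves into the waves $e^{-\mathrm ih\chi_1}u[\langle\alpha^{(h)}\rangle_1](x-h\Delta_1,t)$, where
$$\alpha^{(h)}=\alpha_1(\lambda_1)K_{m,1}(h)\Big(\frac{E_{11}'(\lambda_1)}{t\,g_1'(\lambda_1)}\Big)^h,\qquad h=1-m,3-m,\dots,m-1 .$$

The table compares the positions $\kappa_1(X-v_1t)$ at noncritical and critical points. Here $l_1=\log|t|$ and $l_2=\log\log|t|$.

| $m$ | noncritical | critical |
|---|---|---|
| 2 | $\pm l_1$ | $0$ (second order) |
| 3 | $0,\ \pm2l_1$ | $0,\ \pm l_1$ |
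| 4 | $\pm l_1,\ \pm3l_1$ | $l_1\pm l_2,\ -l_1\pm l_2$ |
| 6 | $\pm l_1,\ \pm3l_1,\ \pm5l_1$ | $0$ (second order), $2l_1\pm l_2,\ -2l_1\pm l_2$ |

### 5.2. A double-pole wave that does not split

We now show that critical points exist. Fix $0<\theta_0<\pi/2$ and $b\ge4$, and put
$$w_0=2\cos\theta_0,\qquad a(\theta)=2\cos\theta-w_0,\qquad r=\sqrt{a^2+b^2},\qquad\nu=\tfrac12(a+r)>0.$$
Let $\theta(\xi)$ and $\phi(\xi)$ solve $\theta'=-2r$ and $\phi'=-2\mathrm ie^{\mathrm i\theta}\phi$, with $|\phi(0)|^2=\nu(\theta(0))$.

**Theorem 4.** *The function $u=e^{-\mathrm iw_0t/2}\phi(x-t/4)$ is an elliptic background, and $\lambda_0=e^{\mathrm i\theta_0/2}$ is a critical point with $v=1/4$. For every unit $\alpha$ at $\lambda_0$, the double-pole solution $u[\langle\alpha\rangle_2]$ approaches shifted copies of $u$ exponentially as $\xi=x-t/4\to\pm\infty$, uniformly in $t$. At fixed $\xi$, its modulus has period $4\pi/b$ in $t$.*

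*Proof.* Both $\nu$ and $|\phi|^2$ have logarithmic derivative $4\sin\theta$, so $|u|^2=\nu$. Equation (1.1) becomes $\phi''+(2\mathrm iw_0+4\mathrm i\nu)\phi'-4\phi=0$. This reduces to $2\theta'-4a+8\nu=0$, which holds. Since $e^{\mathrm i\theta}$ is periodic in $\xi$, the solution has the form of Section 2.1, with $s_0=1$ and $s_1=2w_0$.

With $w=\zeta+1/\zeta$, formula (2.3) gives
$$P=(w-w_0-2\nu)^2+4\nu(w-2\cos\theta)=(w-w_0)^2+b^2 .$$
Its four zeros are simple and nonreal.

Let $\zeta_0=e^{\mathrm i\theta_0}$ and $y(\zeta_0)=b$. The eigenvector of $L$ for $\mathrm ib$ satisfies
$$\frac{\psi_2}{\psi_1}=\frac{\lambda_0(b-2\nu)}{2u(\zeta_0-e^{\mathrm i\theta})},\qquad b-2\nu=-a\Big(1+\frac a{r+b}\Big).$$
The singularity at $e^{\mathrm i\theta}=\zeta_0$ is removable, so $\psi_1$ never vanishes. The first row of $\Psi_x=U\Psi$ gives
$$(\log|\psi_1|)_x=\operatorname{Re}\Big(-\frac{\mathrm i}{\zeta_0}-\frac{\mathrm ie^{\mathrm i\theta}(b-2\nu)}{\zeta_0-e^{\mathrm i\theta}}\Big)=-\sin\theta_0+(\sin\theta+\sin\theta_0)\Big(1+\frac a{r+b}\Big).$$
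Integrate over a period, using $|d\xi|=|d\theta|/(2r)$. The terms odd in $\theta$ drop out, and
$$\ell\operatorname{Re}p=\frac{\sin\theta_0}2\int_0^{2\pi}G(2\cos\theta-w_0)\,d\theta,\qquad G(a)=\frac a{r(r+b)} .$$

The function $G$ is odd. It is strictly increasing on $[-b,b]$, since $aG'/G=(b/r)^2+b/r-1>0$ for $0<|a|\le b$. Pairing $\theta$ with $\pi-\theta$ gives the integrand $G(2\cos\theta-w_0)-G(2\cos\theta+w_0)$, which is negative. Thus $\operatorname{Re}p<0$, and $\lambda_0$ is hyperbolic.

By (2.5), $v=1/4$. Hence $g=-\frac{\mathrm i}2(y-b)$, which has a double zero at $\lambda_0$. Modulo $\varepsilon^2$ we have $e^\tau=e^{-2p\xi}e^{-\mathrm ibt/2}$. So (4.7) and Theorem 1 give the localization. Finally, $W=R\tilde W(\xi)$. By (3.4), the function $e^{\mathrm iw_0t/2}u[\langle\alpha\rangle_2]$ depends only on $\xi$ and $e^{-\mathrm ibt/2}$. ∎

### 5.3. Accumulating velocities

By (2.4) and (2.5), as $\zeta$ approaches the positive axis away from the zeros of $dp$, the velocity tends to
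$$\frac{s_0}4+\frac{\zeta^3P'(\zeta)}{8(c_2\zeta^2+c_1\zeta+s_0)},$$
which is not constant. Choose hyperbolic points whose real parts are dense in a short interval of this kind, and whose imaginary parts decrease fast enough for (3.7). The closure of the set of velocities then contains an interval. Formula (4.5) still holds uniformly in $x$, although the velocities have no gaps there.

## 6. Conclusion

We have described the long-time behavior of the elliptic localized solutions of the FL equation for all multiplicities and velocities, including infinite families that satisfy (3.7). The classical logarithmic splitting holds at noncritical points. At critical points, which exist only on backgrounds of Type B, the logarithmic rates change and even multiplicities $m\ge4$ produce a $\log\log|t|$ scale. A second-order wave survives there exactly when $m\equiv2\pmod4$.

Theorem 2 uses only the form (2.1) of the fundamental matrix, so it applies to any higher-genus background for which that form is verified. We do not know which orders $k\ge3$ such backgrounds realize. Spectral points on the Floquet spectrum and solutions with radiation remain to be treated.

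## Appendix: Padé approximants of the exponential

**(A1)** *If $\deg\mathsf P<r$, $\deg\mathsf Q<\nu-r$ and $e^w\mathsf P-\mathsf Q=O(w^\nu)$, then $\mathsf P=\mathsf Q=0$.*

Indeed, $e^w\mathsf P-\mathsf Q$ is annihilated by the operator $(\partial_w-1)^r\partial_w^{\nu-r}$ of order $\nu$, and has zero Cauchy data at $w=0$.

**(A2)** *For $1\le r\le\nu$ there are polynomials $\mathsf P,\mathsf Q$ of degrees $r-1$ and $\nu-r$ with $e^w\mathsf P-\mathsf Q=O(w^\nu)$. Their leading coefficients are $(\nu-r)!$ and $(-1)^{r-1}(r-1)!$ respectively.*

They are obtained by repeated integration by parts in Hermite's integral
$$e^w\mathsf P(w)-\mathsf Q(w)=w^\nu\int_0^1s^{r-1}(1-s)^{\nu-r}e^{ws}\,ds .$$
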